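\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\FI}{\mathrm{FI}}
\newcommand{\M}{\mathrm{M}}

\title{\bf A Short Proof of the Case for Competition\\ in Information Provision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sanesi and Vaccari (2026) show that a receiver advised by a biased monopolist gains from a second source whose misreporting costs are high enough. Their proof rests on the characterization of a particular mixed-strategy equilibrium. This paper proves the result in a few lines from the definition of equilibrium. A source never pays more for a lie than the decision is worth to him, and the receiver can always follow the sign of his report. The conclusion holds uniformly over all Bayes--Nash equilibria of the competitive game. When the receiver's rule is monotone, the argument also gives a sufficient cost threshold in closed form.
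\end{abstract}

\section{Introduction}

A decision maker who consults one interested source can be persuaded to act against her own interest. A second source may protect her, but he has interests too, and his arrival changes what the first one says. It seems that the value of a second opinion can be assessed only after solving the contest between the two. This paper shows that the contest need not be solved when the second source finds lying expensive.

The setting is that of \citet{SV2026}, hereafter SV. One or two senders observe a state and report it to a receiver, who takes a binary decision. Larger lies cost more. The main welfare result of SV, their Proposition~11 together with its Corollary~4, concerns the \emph{adversarial equilibrium} of the two-sender game. As the second sender's misreporting cost grows, the receiver's expected losses in that equilibrium vanish. Competition therefore eventually beats any fixed non-revealing equilibrium in their monopoly family.

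SV begin their proof with the characterization of the adversarial equilibrium in \citet{Vaccari2023JET}, which supplies a swing function, two truthful cutoffs, and the form of the mixed strategies. They compute the mistake probabilities from these objects, show that the cutoffs approach the receiver's threshold, and pass to the limit.

The main contribution here is a proof that needs only the passage to the limit and two deviations. The second sender could tell the truth, so he misreports the sign of the state only where doing so costs no more than his stake. The receiver could follow the sign of his report, so her equilibrium loss is at most the value of the decision in those states. That set of states shrinks to nothing as his cost grows. The argument invokes no earlier result about the game, and it applies to every equilibrium.

Two complements follow, neither of which is needed for that proof. The first is an explicit cost threshold. The second is a short proof that both senders are eventually truthful in each nonzero state, which is Lemma~5 of SV. It also serves another purpose. SV define the adversarial equilibrium as a perfect Bayesian equilibrium and then describe its strategies. Appendix~\ref{app:profile} shows that, in the symmetric linear-quadratic case, the receiver has a profitable deviation from the strategies they describe. The second complement does not use the receiver's optimality, so the welfare theorem is proved here both for equilibria and for the described strategies.

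\subsection{Related literature}

Both ingredients of the proof have close precedents. That a sender never spends more than his stake is the idea behind the \emph{reach} in \citet{Vaccari2023JET}, and SV use it to bound communication costs in their Lemma~8. Bounding welfare by a rule that ignores one sender is the method of their Proposition~8. There the receiver follows the incumbent, and the bound depends on his equilibrium cutoff and mixing probabilities. The step taken here is to follow the additional sender instead. His errors can be bounded from the primitives alone.

The paper also relates to the wider literature on lying costs. \citet{Kartik2009} shows, with one sender, how such costs connect cheap talk to verifiable disclosure. \citet{KLS2021} observe that, when senders have conditionally independent signals, raising one sender's cost leads all of them to reveal more. The monopoly benchmark is due to \citet{Vaccari2023ET}. The truthfulness argument in Section~\ref{subsec:truth} adapts the reasoning of \citet{MR1986}, in which a party who agrees with the decision maker can secure the correct decision by revealing the facts.

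\section{Model}

This section recalls the parts of the SV model that are used below.

\subsection{Common primitives}

The state $\theta$ has a density $f$ with full support on $\Theta\subseteq\mathbb R$, a set large enough to contain the states and reports named below. Each active sender $j\in\{1,2\}$ sees $\theta$ and submits a report $r_j\in\Theta$. Reports are simultaneous. The receiver sees them and chooses $a^+$ or $a^-$.

Action $a^-$ pays zero to everyone, and action $a^+$ pays $u_i(\theta)$ to player $i\in\{1,2,r\}$. Each $u_i$ is continuous and strictly increasing, with a zero at $\tau_i$, where $\tau_1<\tau_r=0<\tau_2$. Sender $j$ also pays $k_jC_j(r_j,\theta)$, with $k_j>0$. The function $C_j$ is continuous, equals zero when $r_j=\theta$, and is strictly increasing in $|r_j-\theta|$ when either argument is held fixed. As in SV's Proposition~11, $|u_r|f$ is integrable. All primitives other than $k_2$ remain fixed.

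Suppose that $a^+$ is chosen with probability $q(\theta)$ in state $\theta$. The receiver's welfare is $W_r=\int u_rqf\,d\theta$, and its full-information value is $W_r^{\FI}=\int_{\theta\geq0}u_rf\,d\theta$. Her expected losses from mistakes in positive and negative states are
\[
\mathcal L_+\coloneqq\int_{\theta>0}u_r(1-q)f\,d\theta,
\qquad
\mathcal L_-\coloneqq\int_{\theta<0}|u_r|\,qf\,d\theta .
\]
Both are non-negative, and
\begin{equation}\label{eq:loss}
W_r^{\FI}-W_r=\mathcal L_++\mathcal L_-.
\end{equation}

\subsection{The monopoly benchmark}

Under monopoly only sender~1 reports. SV compare competition with a family of equilibria indexed by $\lambda\in[0,\bar\lambda]$. The member $\bar\lambda$ gives the receiver her full-information payoff. For $\lambda<\bar\lambda$, the sender pools an interval $(\ell(\lambda),r^*(\lambda))$ containing zero at a report that induces $a^+$, and he is truthful elsewhere. By \eqref{eq:loss}, the receiver's welfare $W_r^{\M}(\lambda)$ falls short of $W_r^{\FI}$ by
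\[
\mathcal L^{\M}(\lambda)\coloneqq\int_{\ell(\lambda)}^0|u_r|f\,d\theta>0 .
\]
This number does not depend on $k_2$. SV select the member $\lambda=0$, in which the pool leaves the receiver indifferent. With $r^M\coloneqq r^*(0)$, that indifference reads
\begin{equation}\label{eq:indiff}
\mathcal L^{\M}(0)=\int_0^{r^M}u_rf\,d\theta .
\end{equation}

\subsection{The competitive game}

Under competition both senders report. A strategy profile specifies a distribution of reports for each sender in each state, and a probability $\sigma(r_1,r_2)$ of action $a^+$. Strategies are measurable, and the senders randomize independently given the state. An \emph{equilibrium} is a profile that meets the two Bayes--Nash requirements.
\begin{enumerate}
\item[(S)] In each state, each sender maximizes his expected payoff given the other players' strategies.
\item[(R)] Given the senders' strategies, no rule gives the receiver a higher expected payoff than $\sigma$.
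\end{enumerate}
Every perfect Bayesian equilibrium qualifies, because a rule that maximizes the receiver's payoff conditional on the reports also maximizes its expectation. An adversarial equilibrium is by definition a perfect Bayesian equilibrium with further restrictions on beliefs \citep{Vaccari2023JET}. One of these makes $\sigma$ \emph{monotone}, that is, weakly increasing in each report.

Finally, let $\bar r>0$ and $\underline r<0$ be the senders' reaches in state zero, defined by\footnote{Equilibria exist for every $k_2$, as the following construction from \citet{Vaccari2023JET} shows. The receiver chooses $a^+$ if and only if $r_1\geq\bar r$. Sender~1 reports $\bar r$ in states in $[0,\bar r]$, and all other reports are truthful. Inducing $a^+$ costs sender~1 more than $u_1(0)$ in negative states and at most $u_1(0)$ in the others, so he best responds. Sender~2 cannot affect the action, and the receiver makes no mistakes.}
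\[
k_1C_1(\bar r,0)=u_1(0),
\qquad
k_2C_2(\underline r,0)=-u_2(0).
\]

\section{Receiver welfare with a reliable second source}

\subsection{A bound for every equilibrium}

To misreport the sign of the state, sender~2 must move his report at least as far as zero. Define the set of states in which this costs no more than his stake, and the value of the decision on that set:
\[
D(k_2)\coloneqq\bigl\{\theta\neq0 \bigm| k_2C_2(0,\theta)\leq|u_2(\theta)|\bigr\},
\qquad
B(k_2)\coloneqq\int_{D(k_2)}|u_r|f\,d\theta .
\]
Neither object depends on equilibrium play. The next proposition is the main result. All proofs for this section are in Appendix~\ref{app:proofs}.

\begin{proposition}\label{prop:main}
In every equilibrium of the competitive game,
\[
\mathcal L_++\mathcal L_-\leq B(k_2),
\]
and $B(k_2)\to0$ as $k_2\to\infty$. Hence, for every $\lambda<\bar\lambda$, there is a finite $\bar k_2(\lambda)$ such that $W_r>W_r^{\M}(\lambda)$ in every equilibrium whenever $k_2\geq\bar k_2(\lambda)$.
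\end{proposition}

Applied to adversarial equilibria, the vanishing of the two losses and the comparison at $\lambda=0$ are Proposition~11 of SV. The comparison for general $\lambda$ is their Corollary~4. SV include the conclusion of their Lemma~5 among the hypotheses of both statements. It is not required here.

The proposition adds that one threshold serves all competitive equilibria, so the ranking does not depend on which of them a refinement selects. Sender~1 plays no part in the bound. His strategy may be complicated, but the receiver is free to disregard his report.

\subsection{An explicit threshold}

SV leave their threshold unspecified. Under a monotone rule, sender~2 never overstates a negative state, so following the sign of his report leads to errors only in positive states. Equation~\eqref{eq:indiff} expresses the monopoly loss as an integral over positive states as well, and the two can be compared directly.

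\begin{corollary}\label{cor:threshold}
If
\[
k_2>\frac{-u_2(r^M)}{C_2(0,r^M)},
\]
then $W_r>W_r^{\M}(0)$ in every equilibrium with a monotone rule.
\end{corollary}

It is thus enough that, in state $r^M$, sender~2 would not pay for a report of zero even if it secured $a^-$. With $u_2(\theta)=\theta-\tau_2$ and quadratic costs, the condition is $k_2>(\tau_2-r^M)/(r^M)^2$. Whenever $\tau_2\leq r^M$, it holds for every $k_2>0$.

\subsection{Truthful reporting away from the threshold}\label{subsec:truth}

Proposition~\ref{prop:main} concerns expected losses. To describe behavior state by state, consider monotone rules such that
\begin{equation}\label{eq:rule}
\sigma(0,0)=1,
\qquad
\sigma(r_1,r_2)=0\ \text{ whenever } r_1<\bar r \text{ and } r_2<\underline r .
\end{equation}
The rule that SV describe in their Section~2.3 is of this kind. It is monotone, and it resolves the receiver's indifference at $(0,0)$ in favor of $a^+$. Against a report $r_1\in(0,\bar r]$, it selects $a^-$ when $r_2<s(r_1)$, where the swing function $s$ takes values in $[\underline r,\bar r]$. Monotonicity covers $r_1\leq0$.

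\begin{proposition}\label{prop:truth}
For each $k_2$, take a profile that satisfies \textup{(S)} and whose rule is monotone and satisfies \eqref{eq:rule}. In each fixed state $\theta\neq0$, for all sufficiently large $k_2$, both senders are truthful and the receiver takes her full-information action. Hence $\mathcal L_+$ and $\mathcal L_-$ tend to zero and, for every $\lambda<\bar\lambda$, $W_r>W_r^{\M}(\lambda)$ for all sufficiently large $k_2$.
\end{proposition}

Away from zero, the sender who agrees with the receiver wins by telling the truth, and his opponent has no reason to pay for a losing lie. This recovers Lemma~5 of SV without the truthful cutoffs. Since (R) is not assumed, it also establishes the welfare comparison for the strategies that SV describe, whether or not the receiver best responds to them.

\section{Conclusion}

The high-cost case for competition follows from the second sender's option to tell the truth and the receiver's option to believe him. The proof of Proposition~\ref{prop:main} uses neither the direction of his bias nor the presence of a rival, and it is unchanged with any number of other senders. In this limit, the receiver's gain is secured by the reliability of the added source. Whether opposition between sources helps her when neither is reliable is a separate question, which the bound does not settle.

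\appendix

\section{Proofs}\label{app:proofs}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Fix a state $\theta$. Let $\Delta_j(r)\in[-1,1]$ be the change in the probability of $a^+$ when sender $j$ reports $r$ instead of $\theta$. Because the truth is free, (S) implies that, with probability one, his report $r_j$ satisfies
\begin{equation}\label{eq:stake}
k_jC_j(r_j,\theta)\leq\Delta_j(r_j)\,u_j(\theta)\leq|u_j(\theta)| .
\end{equation}

Let $\theta\neq0$ lie outside $D(k_2)$. A report that is zero or has the opposite sign to $\theta$ costs sender~2 at least $k_2C_2(0,\theta)>|u_2(\theta)|$. By \eqref{eq:stake}, his report has the sign of $\theta$ with probability one. The rule ``choose $a^+$ if and only if $r_2\geq0$'' is therefore correct in all such states, and it pays the receiver at least $W_r^{\FI}-B(k_2)$. By (R), so does her equilibrium rule. With \eqref{eq:loss}, this is the stated bound.

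Since $C_2(0,\theta)>0$ for $\theta\neq0$, the sets $D(k_2)$ decrease to the empty set as $k_2\to\infty$. Dominated convergence gives $B(k_2)\downarrow0$. Any $\bar k_2(\lambda)$ with $B(\bar k_2(\lambda))<\mathcal L^{\M}(\lambda)$ is then a threshold.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
Under a monotone rule, $\Delta_2(r)\geq0$ for $r>\theta$ and $\Delta_2(r)\leq0$ for $r<\theta$. By \eqref{eq:stake}, with probability one, $r_2\leq\theta$ when $\theta\leq\tau_2$ and $r_2\geq\theta$ when $\theta\geq\tau_2$. Following the sign of $r_2$ can therefore cause a loss only in states in $D(k_2)\cap(0,\tau_2)$. In these states,
\[
g(\theta)\coloneqq k_2C_2(0,\theta)+u_2(\theta)\leq0 .
\]
The function $g$ is continuous and strictly increasing for $\theta\geq0$, and the hypothesis gives $g(0)<0<g(r^M)$. Let $h\in(0,r^M)$ be its zero. By (R), full support, and \eqref{eq:indiff},
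\[
W_r^{\FI}-W_r\leq\int_0^hu_rf\,d\theta<\int_0^{r^M}u_rf\,d\theta=\mathcal L^{\M}(0).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:truth}]
Inequality \eqref{eq:stake} uses only (S), so it still holds.

Fix $\theta>0$. For large $k_2$, we have $\theta\notin D(k_2)$, so $r_2>0$ with probability one. By monotonicity and \eqref{eq:rule}, any two positive reports induce $a^+$. Sender~1 thus obtains his preferred action for free by reporting $\theta$, and any lie pays him strictly less. He is truthful, and the action is $a^+$. Sender~2 would obtain this same action by reporting $\theta$, so he does not pay for a lie.

Fix $\theta<0$. For large $k_2$, we have $k_2C_2(\theta,0)>-u_2(0)$, which means that $\theta<\underline r$. For any $r\geq\bar r$, monotonicity gives $\Delta_1(r)\in[0,1]$, and so
\[
\Delta_1(r)\,u_1(\theta)<u_1(0)=k_1C_1(\bar r,0)<k_1C_1(\bar r,\theta)\leq k_1C_1(r,\theta).
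\]
By \eqref{eq:stake}, $r_1<\bar r$ with probability one. By \eqref{eq:rule}, sender~2 then obtains his preferred action for free by reporting $\theta$. He is truthful, and the action is $a^-$. Sender~1 would obtain this same action by reporting $\theta$, so he is truthful too.

The probability of a mistake therefore tends to zero in each state $\theta\neq0$. Both losses vanish by dominated convergence, and the comparison follows from \eqref{eq:loss} and $\mathcal L^{\M}(\lambda)>0$.
\end{proof}

\section{Supplementary material: the described strategies}\label{app:profile}

This appendix explains why Proposition~\ref{prop:truth} is stated without (R). None of the preceding proofs relies on it.

Let $\Theta=\mathbb R$, let $f$ be even, and set $u_r(\theta)=\theta$, $u_1(\theta)=\theta+b$, and $u_2(\theta)=\theta-b$, with $b>0$. Both senders have cost $k(r-\theta)^2$. In this environment, SV describe the adversarial equilibrium as follows (see their Proposition~1 and the proofs of their Propositions~9 and~10 and Corollary~3).

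The receiver follows two reports of the same sign. When $r_2<0<r_1$, she chooses $a^+$ if and only if $r_1\geq-r_2$. Both senders are truthful outside an interval $(-\theta_H,\theta_H)$. For $\theta\in(0,\theta_H)$, let $z>\theta$ solve $k(z+\theta)^2=b-\theta$. In this state each sender mixes between the truth and an atomless distribution of lies. The support of the lies is $[\theta,z]$ for sender~1 and $[-z,-\theta]$ for sender~2. Play in state $-\theta$ is the mirror image, with the senders' roles exchanged.

\begin{proposition}\label{prop:profile}
A profile of this form that satisfies \textup{(S)} violates \textup{(R)}.
\end{proposition}

\begin{proof}
Fix $\theta\in(0,\theta_H)$. Let $p=p(\theta)>0$ be the probability that sender~2 lies. Let $F$ be the distribution function of $r_1$, and let $H$ be that of $-r_2$ conditional on a lie. Both are continuous on $[\theta,z]$, with $F(z)=H(z)=1$ and $H(\theta)=0$.

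For $y\in(\theta,z)$, sender~2's payoff from reporting $-y$ and sender~1's payoff from reporting $y$ are, up to additive constants,
\[
(b-\theta)F(y)-k(y+\theta)^2
\qquad\text{and}\qquad
(b+\theta)\,p\,H(y)-k(y-\theta)^2 .
\]
By (S) and continuity, each is constant in $y$. The boundary values and the definition of $z$ then give
\[
F(y)=\left(\frac{y+\theta}{z+\theta}\right)^2
>
\left(\frac{y-\theta}{z-\theta}\right)^2=H(y),
\]
where the inequality holds because $(y+\theta)(z-\theta)-(y-\theta)(z+\theta)=2\theta(z-y)>0$.

The receiver errs exactly when sender~2 lies and $-r_2>r_1$. This has probability
\[
p\int F\,dH>p\int H\,dH=\frac p2 .
\]
By symmetry,
\[
\mathcal L_++\mathcal L_-=2\mathcal L_+>\int_0^{\theta_H}\theta\,p(\theta)f(\theta)\,d\theta .
\]
The right-hand side is the loss from following the sign of $r_2$, since that sign is wrong only when sender~2 lies in a positive state. That rule is a profitable deviation.
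\end{proof}

In this environment, then, the described strategies do not form a perfect Bayesian equilibrium, contrary to the characterization as SV state and use it. Their high-cost welfare comparison holds on either reading of the adversarial equilibrium. Proposition~\ref{prop:main} proves it for every equilibrium, and Proposition~\ref{prop:truth} proves it for the described strategies.

\end{document}
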